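\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\crg}{cr}
\DeclareMathOperator{\ucr}{ucr}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Uncrossed Collections, One Drawing at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uncrossed crossing number of a graph is the least total number of crossings in a collection of its drawings such that no edge is crossed in all of them.
Hlin\v{e}n\'y and Masa\v{r}\'ik proved that it is NP-hard, even for near-planar graphs, and that it has a quadratic FPT algorithm parameterized by the solution value~$k$.

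We give simpler proofs of both results.
For hardness, it suffices to subdivide every edge once.
For the algorithm, an exchange argument shows that a solution can be assembled from a bounded number of ordinary crossing-minimal drawings.
We also prove directly that such drawings can be found in quadratic FPT time, without the general excluded grid theorem or a flat grid theorem.
If a recent algorithm for the ordinary crossing number is used in that step, the running time improves to $2^{O(k\log k)}n$.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ is the minimum number of edge crossings with which a graph $G$ can be drawn in the plane.
Its computation is NP-hard~\cite{GJ}, already for graphs that are one edge away from being planar~\cite{CM}.
On the positive side, Grohe~\cite{Grohe} showed how to test $\crg(G)\le k$ in time $f(k)n^2$, and Lokshtanov, Panolan, Saurabh, Sharma, Xue, and Zehavi~\cite{LPSSXZ} achieved time $2^{O(k\log k)}n$.

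Hlin\v{e}n\'y and Masa\v{r}\'ik~\cite{HM} suggested displaying a graph by several drawings, so that every edge can be seen free of crossings somewhere.
Let $X(D)$ denote the set of edges crossed in a drawing $D$, and $\crg(D)$ the number of its crossings.

\begin{definition}[Uncrossed crossing number~\cite{HM}]
Drawings $D_1,\dots,D_s$ of $G$ form an \emph{uncrossed collection} if $X(D_1)\cap\dots\cap X(D_s)=\emptyset$.
The \emph{cost} of the collection is $\crg(D_1)+\dots+\crg(D_s)$.
For $c\ge1$, we write $\ucr_c(G)$ for the minimum cost of an uncrossed collection with $s\le c$ (infinite if there is none), and we put $\ucr(G)=\min_c\ucr_c(G)$.
\end{definition}

There are two main results in~\cite{HM}.
The first is NP-completeness, obtained from a problem on twisted tiles~\cite{HD} whose hardness refines the construction of~\cite{CM}.
The second is a quadratic FPT algorithm.
Its proof rebuilds Grohe's algorithm for collections of drawings.
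It combines the general excluded grid theorem, Thomassen's flat grid theorem~\cite{Thomassen}, a redrawing lemma implicit in~\cite{GRS}, and a logical formula describing all the drawings at once.
Later frameworks for crossing number variants (see~\cite{CH} and the references there) are formulated for a single drawing, and we know of no other proof of either result.

We prove both results in full by comparing $\ucr$ with the ordinary crossing number.
Hardness (Theorem~\ref{thm:hard}) follows from the fact that subdividing every edge of $G$ gives a graph of uncrossed crossing number exactly $2\crg(G)$.
The algorithm (Theorem~\ref{thm:fpt}) rests on the following observation.
In a collection of cost at most $k$, each drawing only has to protect the at most $2k$ edges that are crossed in all the others.
A bounded search tree produces a short list of drawings that can do every such job, and we try all combinations from the list.

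This derives the algorithm from the statement of Grohe's theorem, with no further structure theory or logic.
Conversely, by the subdivision identity, any FPT algorithm for $\ucr$ gives one for $\crg$, so this ingredient cannot be avoided.
To leave none of that work in a citation, Section~\ref{sec:one} proves Grohe's theorem from planarity testing and three textbook facts about treewidth.
There, a planarity test on a contracted graph takes the place of the flat grid theorem.
No lemma of~\cite{HM} is used.

Several ideas have earlier sources.
Our list is a representative family, a notion going back to Monien~\cite{Monien}.
Oracles that avoid a forbidden set were used to find diverse solutions by Kumabe~\cite{Kumabe}, who also exchanges solutions one at a time, and in a branching algorithm by Ashok et al.~\cite{Ashok}.
Section~\ref{sec:one} keeps the two-phase plan of~\cite{Grohe} and the idea of redrawing inside an uncrossed cycle~\cite{Grohe,GRS}.
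Marx and Schlotter~\cite{MS} used the planar grid theorem in a similar way for vertex planarization, and searching in a subgraph of barely too large treewidth is known from~\cite{PR}.
A different replacement for Thomassen's theorem in Grohe's algorithm was given by Abello et al.~\cite{AKKV}.

\section{Preliminaries}

Graphs may have parallel edges, and loops are discarded.
The size of the input graph $G$ is $n=|V(G)|+|E(G)|$.
In a \emph{drawing}, vertices are distinct points and edges are simple arcs with no vertex in their interior.
Interiors of edges meet in finitely many points, the \emph{crossings}, and at each of them exactly two edges intersect transversally.
Thus
\[
 |X(D)|\le 2\crg(D).
\]
We pass freely between the plane and the sphere.
Recall that the ordinary crossing number is invariant under subdivision, does not increase in subgraphs, and is additive over components.
A graph is \emph{near-planar} if the deletion of some edge leaves it planar.

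A vertex set $N$ is \emph{connected} if $G[N]$ is, and then $G/N$ is the graph obtained by contracting $N$ to one vertex.
A \emph{bridge} of a cycle $C$ in $G$ is either a chord of $C$, or a component of $G-V(C)$ together with its edges to~$C$.
The ends of its edges on $C$ are its \emph{attachments}.
Treewidth is denoted by $\tw$.
\emph{Linear} and \emph{quadratic FPT time} mean $f(k)n$ and $f(k)n^2$ for a computable function~$f$.

\section{Basic properties}

We need two links between uncrossed edges and the ordinary crossing number.
The first one gives the hardness result.

\begin{proposition}\label{prop:sub}
Let $G^\circ$ arise from $G$ by subdividing every edge once.
Then $\ucr(G^\circ)=\ucr_c(G^\circ)=2\crg(G)$ for every $c\ge2$.
\end{proposition}

\begin{proof}
If $G$ is planar, all these values are zero.
Otherwise an uncrossed collection for $G^\circ$ has at least two drawings, each with at least $\crg(G^\circ)=\crg(G)$ crossings.

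For the upper bound, fix an optimal drawing of $G$ and orient the edges arbitrarily.
Placing each subdivision vertex close to the tail of its edge gives a drawing of $G^\circ$ in which all first halves of the edges are uncrossed.
Placing it close to the head gives one in which all second halves are uncrossed.
These two drawings form an uncrossed collection of cost $2\crg(G)$.
\end{proof}

The second link, needed for the algorithm, is the folklore use of heavy edges.

\begin{proposition}\label{prop:heavy}
Let $F\subseteq E(G)$, and let $G_F$ arise from $G$ by replacing each edge of $F$ with $2k+1$ parallel copies.
\begin{enumerate}
\item[(a)] If a drawing $D$ of $G$ leaves $F$ uncrossed, then $\crg(G_F)\le\crg(D)$.
\item[(b)] Every drawing of $G_F$ with at most $k$ crossings contains a drawing of $G$ that leaves $F$ uncrossed.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), draw the copies alongside the original edge.
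In (b) at most $2k$ edges are crossed, so we can keep one uncrossed copy of each edge of~$F$.
\end{proof}

\section{Hardness reduction}

We reduce from the following problem.

\begin{theorem}[Cabello and Mohar~\cite{CM}]\label{thm:CM}
It is NP-hard to decide, for a near-planar graph $H$ and an integer $k$, whether $\crg(H)\le k$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For an input graph $G$ and integer $m$, each of the questions ``$\ucr(G)\le m$?'' and ``$\ucr_2(G)\le m$?'' is NP-complete, also when $G$ is required to be near-planar.
\end{theorem}

\begin{proof}
Given $(H,k)$ as in Theorem~\ref{thm:CM}, put $G=H^\circ$ and $m=2k$.
By Proposition~\ref{prop:sub}, both questions are equivalent to $\crg(H)\le k$.
If $H-e$ is planar, then deleting either half of $e$ makes $G$ planar.

Membership in NP is routine.
At most $|E(G)|$ drawings are needed.
In a drawing from an optimal collection, no two edges cross twice: swapping their arcs between two crossings, and cutting off any loops, would save crossings while changing only edges that were already crossed.
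So we can guess the crossings of each drawing and their order along the edges.
We then check the cost, the uncrossed condition, and planarity after turning the crossings into vertices.
\end{proof}

\section{FPT algorithm}

We turn to the algorithmic result.

\begin{theorem}\label{thm:fpt}
Given a graph $G$ and integers $c\ge1$ and $k\ge0$, one can decide whether $\ucr_c(G)\le k$ in quadratic FPT time with parameter $k$ alone.
In the positive case, a witnessing collection is found in the same time.
\end{theorem}

The only subroutine is the following, which we prove in Section~\ref{sec:one}.

\begin{theorem}[Grohe~\cite{Grohe}]\label{thm:one}
Given $G$ and $k$, one can in quadratic FPT time decide whether $\crg(G)\le k$ and, if so, find a drawing of $G$ with $\crg(G)$ crossings.
\end{theorem}

Fix $G$ and $k$.
For $F\subseteq E(G)$, run this subroutine on $G_F$.
If $\crg(G_F)\le k$, let $D_F$ be the drawing of $G$ extracted from the output by Proposition~\ref{prop:heavy}(b).
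Otherwise $D_F$ is undefined.
Starting from $\mathcal F_0=\{\emptyset\}$, we branch on which crossed edge to protect next:
\[
 \mathcal F_{q+1}=\mathcal F_q\cup\bigl\{F\cup\{e\} : F\in\mathcal F_q,\ D_F\text{ is defined},\ e\in X(D_F)\bigr\}.
\]
Let $\mathcal R_q$ be the list of all defined drawings $D_F$ with $F\in\mathcal F_q$.
Since $|X(D_F)|\le2k$, we have $|\mathcal R_q|\le|\mathcal F_q|\le(2k+1)^q$.

\begin{lemma}\label{lem:exchange}
Let $D$ be a drawing of $G$ with at most $k$ crossings, and let $Y$ be a set of at most $q$ edges uncrossed in $D$.
Then some $D'\in\mathcal R_q$ leaves $Y$ uncrossed and has $\crg(D')\le\crg(D)$.
\end{lemma}

\begin{proof}
For every $F\subseteq Y$, Proposition~\ref{prop:heavy} shows that $D_F$ is defined and that $\crg(D_F)\le\crg(G_F)\le\crg(D)$.
Start with $F=\emptyset$.
As long as some edge of $Y$ is crossed in $D_F$, add one such edge to $F$.
The added edge is new, because $D_F$ leaves $F$ uncrossed.
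So the process stops after at most $q$ steps, and we take $D'=D_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
If $G$ is planar, we accept.
Otherwise, an uncrossed collection of cost at most $k$ has between $2$ and $k$ drawings.
For each $s$ with $2\le s\le\min(c,k)$, put $q=\lfloor 2k/(s-1)\rfloor$ and examine all $s$-tuples of drawings from $\mathcal R_q$.
We accept if some examined tuple is an uncrossed collection of cost at most~$k$.

To see that no positive instance is missed, let $D_1,\dots,D_s$ be an uncrossed collection of cost at most $k$, with $s\le c$.
For an index $i$, consider
\[
 Y=\bigcap_{j\ne i}X(D_j).
\]
The edges of $Y$ are uncrossed in $D_i$.
One of the other $s-1$ drawings has at most $k/(s-1)$ crossings, so $|Y|\le q$.
By Lemma~\ref{lem:exchange}, we can replace $D_i$ with a member of $\mathcal R_q$ that leaves $Y$ uncrossed, without raising the cost.
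The new collection is again uncrossed, by the definition of $Y$.
Doing this for $i=1,\dots,s$ in turn, each time in the current collection, yields one of the examined tuples.

The lists are computed by at most $(2k+1)^{2k}$ calls to Theorem~\ref{thm:one}, on graphs of size at most $n+4k^2$.
For each $s$ there are at most $(2k+1)^{qs}\le(2k+1)^{4k}$ tuples, and each is checked in time polynomial in~$k$.
\end{proof}

\begin{remark}\label{rem:linear}
The algorithm of~\cite{LPSSXZ} finds a drawing with at most $k$ crossings, if one exists, in time $2^{O(k\log k)}n$.
Run with the bounds $0,\dots,k$, after subdividing parallel edges, it can replace Theorem~\ref{thm:one}.
The same proof then gives Theorem~\ref{thm:fpt} with running time $2^{O(k\log k)}n$.
\end{remark}

\section{FPT algorithm for one drawing}\label{sec:one}

It remains to prove Theorem~\ref{thm:one}.
Besides linear-time planarity testing and embedding~\cite{HT}, we use three standard facts, none of which concerns crossings.
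\begin{enumerate}
\item[(F1)] A planar graph with no $g\times g$ grid minor has treewidth less than $6g$~\cite{RST}.
\item[(F2)] If a plane graph vanishes after $r$ rounds of deleting all vertices on the outer face, then its treewidth is less than $3r$.
The $h\times h$ grid has treewidth $h$ for $h\ge2$.
See~\cite{Bod98}.
\item[(F3)] Given a graph, an integer $w$, and a formula $\varphi$ of monadic second-order logic (MSO), one can either correctly report that the treewidth exceeds $w$, or decide whether some assignment to the free variables satisfies $\varphi$ and find one if so.
This takes linear FPT time with parameters $w$ and $\varphi$~\cite{Bod96,Courcelle,FFG}.
\end{enumerate}
The case $k=0$ is planarity, so let $k\ge1$.
Put $h=6k+3$ and $g=(4k+1)h$.

\begin{lemma}\label{lem:shrink}
Given a connected graph $G$ and the branch sets of a $g\times g$ grid minor in it, one can in linear FPT time either conclude that $\crg(G)>k$, or find a connected subgraph $G'$ with fewer vertices and the following property.
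Every drawing of $G'$ with at most $k$ crossings has a subdrawing that extends to a drawing of $G$ by adding vertices and uncrossed edges.
\end{lemma}

\begin{proof}
\emph{A planar contraction.}
Grow the branch sets by a graph search until they partition $V(G)$.
Cut the top $h$ rows of the grid into $4k+1$ disjoint $h\times h$ subgrids.
Each gives a partition $(A,N)$ of $V(G)$, where $A$ is the union of the branch sets of the subgrid.
The rest of the grid is connected, and hence so is~$N$.

Suppose that $G$ has a drawing with at most $k$ crossings.
The crossed edges have at most $4k$ ends, so one of the sets $A$ contains none of these ends.
Turn the crossings into vertices.
They all lie on edges of $G[N]$, so together with $N$ they form a connected set, and contracting it shows that $G/N$ is planar.
We therefore test all $4k+1$ partitions, and either conclude that $\crg(G)>k$ or fix one for which $P=G/N$ is planar.

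\smallskip
\emph{The subgraph $G'$.}
Embed $P$ with the contracted vertex $z$ on the outer face.
We have $\tw(P-z)\ge h=3(2k+1)$.
So by (F2), some vertex $v$ survives $2k+1$ rounds of deleting the outer vertices of $P-z$.
Output the component $G'$ of $G-v$ that contains~$N$.

In each round, the boundary of the outer face contains a cycle with $v$ in its interior.
Thus $P-z$ has a family of $2k+1$ disjoint cycles around $v$.
For the analysis, choose such a family maximizing the sum of the numbers of faces of $P$ enclosed by its cycles.
The cycles are nested, and $z$ is outside all of them.
A path from $z$ to $v$ in $P$ first meets them in order from the outermost to the innermost.
In particular, they all lie in~$G'$.

\smallskip
\emph{Redrawing.}
Let $D$ be a drawing of $G'$ with at most $k$ crossings.
As $|X(D)|\le 2k$, some cycle $C$ of the family has no crossed edge.
Let $B$ be the bridge of $C$ in $G$ that contains $N$.
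By the path just considered, $B$ contains all cycles of the family that surround $C$.
In $P$, the bridge $B/N$ lies outside $C$, so $v\notin B$ and $C\cup B\subseteq G'$.

Every other bridge of $C$ appears unchanged in $P$.
If it lies outside $C$, then it has only one attachment.
Otherwise, rerouting $C$ along a path through that bridge would give a cycle with a strictly larger interior that avoids $z$ and the other cycles of the family, contrary to maximality.

Keep only the subdrawing of $C\cup B$ in $D$.
Since $C$ is uncrossed and $B-V(C)$ is connected, $B$ is drawn on one side of $C$.
On the sphere, the other side is an empty disc, and we copy into it the part of $P$ inside $C$.
Each remaining bridge is planar and has one attachment, so it can be drawn next to that vertex without crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Treating components separately, we assume that $G$ is connected.
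Put $w=6g+k$.
If $\crg(G)\le k$, then deleting at most $k$ vertices makes $G$ planar.
So in that case, by (F1),
\begin{equation}\label{eq:tw}
 \text{every subgraph of $G$ with no $g\times g$ grid minor has treewidth less than $w$.}
\end{equation}
We keep a connected subgraph $H$, initially $G$, and a set $S\subseteq V(H)$, initially empty.
In each round we use (F3) to search for the branch sets of a $g\times g$ grid minor in $H[S]$.
\begin{enumerate}
\item[i.] If they are found, replace $H$ by the subgraph from Lemma~\ref{lem:shrink}, and restrict $S$ to it.
\item[ii.] If there is no such minor, add a new vertex of $H$ to $S$, or stop if $S=V(H)$.
\end{enumerate}
We reject if the lemma reports $\crg(H)>k$ or if (F3) reports treewidth above $w$.
The latter is justified by~\eqref{eq:tw}, because $H[S]$ is always at most one vertex deletion away from having no $g\times g$ grid minor.
Each vertex enters $S$ at most once and leaves $H$ at most once.
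Hence there are $O(n)$ rounds, each taking linear FPT time.

We finish as in~\cite{Grohe}.
Let $H^\bullet$ be the final graph $H$ with every edge subdivided $k$ times.
By~\eqref{eq:tw}, it has treewidth at most $w$ unless $\crg(G)>k$.
For $\ell=0,\dots,k$, use (F3) to search for distinct subdivision vertices $x_1,y_1,\dots,x_\ell,y_\ell$ such that identifying each $x_i$ with $y_i$ makes $H^\bullet$ planar.
This is an MSO condition: we exclude $K_5$ and $K_{3,3}$ minors, treating $x_i$ and $y_i$ as adjacent and requiring each branch set to contain both or neither.

A drawing of $H$ with $\ell\le k$ crossings provides $\ell$ such pairs, and $\ell$ such pairs provide a drawing with at most $\ell$ crossings.
So we reject if all searches fail.
Otherwise the least successful $\ell$ equals $\crg(H)$, and its pairs are the crossings of an optimal drawing of $H$.
Undoing the reductions by Lemma~\ref{lem:shrink} turns this drawing into a drawing of $G$ with no new crossings.
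No crossing is lost either, since $\crg(G)\ge\crg(H)=\ell$.
Thus $\crg(G)=\ell$, and the same subdivisions and identifications make $G$ planar.
A planar embedding of the resulting graph gives the required drawing.
\end{proof}

\section{Conclusions}

The uncrossed crossing number and the ordinary crossing number reduce to each other by elementary means: subdivision in one direction, and a bounded search tree in the other.
Further results can therefore be transferred between them.
For example, Cabello~\cite{Cabello} proved that approximating $\crg$ within some constant factor greater than one is NP-hard, and by Proposition~\ref{prop:sub} the same holds for $\ucr$.

Our search tree has $2^{O(k\log k)}$ nodes, which matches the dependence on $k$ in the subroutine of Remark~\ref{rem:linear}.
It would be interesting to know whether $2^{O(k)}$ calls to a crossing number algorithm suffice.

\end{document}
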